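\documentclass[aip,jmp,amsmath,amssymb,reprint]{revtex4-1}
\usepackage{bm}
\begin{document}

\title{Delays in a multiplex network: Complete control of cluster synchronization in an un-delayed layer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of multiplex networks of chaotic logistic maps have shown that a delay in one layer can raise or lower the cluster synchronization of another. We prove, for the same equations at strong coupling, that this influence can be made complete. Given any un-delayed layer of $N$ nodes with degrees up to five, there is a second layer whose delays alone select any prescribed division of the first into phase synchronized clusters, up to $O(\sqrt N)$ nodes. The clusters form from random initial conditions, whatever the initial state of the un-delayed layer, and persist forever. The parity of a single delay value can be made to switch the fraction of clustered nodes between zero and one. The degree bound is optimal for the underlying mechanism, and additional layers lift it.
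\end{abstract}
\maketitle

\begin{quotation}
In many technological and biological systems the same units interact through several kinds of links, and only some of these links can be adjusted. How much of the behavior of one layer can then be decided from another? For networks of chaotic maps, numerical work has given a qualitative answer: transmission delays in one layer make the nodes of a second layer more, or less, likely to oscillate in step. We show that a suitably wired delayed layer can decide, node by node, who oscillates in step with whom. It first erases the memory of the chaotic layer it is attached to, and then writes the desired pattern on it. No external signal is needed, and no link of the controlled layer is modified.
\end{quotation}

Coupled chaotic units often split into groups which keep time internally but not with each other. This cluster synchronization (CS) depends on the network architecture \cite{JA}, and it reacts strongly to communication delays, in particular to their parity \cite{AJW,SJK} and heterogeneity \cite{JShet}.

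In a multiplex network \cite{reviews}, the CS of a layer depends also on the layers it is attached to \cite{JS}. Singh, Jalan and Boccaletti \cite{SJB} found numerically that an un-delayed layer of logistic maps gains CS when another layer carries a small odd delay, and loses it for even delays. They concluded that the CS of one layer can be tuned through the delays of the others.

Later simulations have used delays to position the incoherent part of a chimera \cite{GJ,Taming} and to regulate relay synchronization \cite{Sawicki}. On the analytical side, there is a local stability theory for the clusters which the symmetries of a multilayer network allow \cite{DellaRossa}. Prescribed firing patterns have also been obtained in neural models, by designing the couplings or delays of the very network which displays them \cite{design}. To our knowledge, none of these works establishes which patterns one layer can impose on another, or that such patterns are reached from random initial conditions. In this Letter, we prove that every pattern can be imposed and reached. The un-delayed layer is given, while the graph and the (heterogeneous) delays of the other layers are ours to choose. No simulation is used.

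We work with the equations of Ref.~\onlinecite{SJB}. There are $l\ge2$ layers of $N$ nodes, each node is linked to its $l-1$ replicas, and
\begin{equation}
x_i(t+1)=(1-\varepsilon)f(x_i(t))+\frac{\varepsilon}{k_i}\sum_jA_{ij}f(x_j(t-\tau_{ij})),
\label{cml}
\end{equation}
with $f(x)=4x(1-x)$. Here $A$ is the undirected and unweighted supra-adjacency matrix, $k_i=\sum_jA_{ij}$, and $\tau_{ij}=\tau_{ji}$. The links of layer 1 and the inter-layer links are un-delayed. By random initial conditions we mean that, at each time $t\le0$, the $x_i(t)$ are independent and uniform on $[0,1]$. Different times may be correlated in any way.

Let $n_i$ count the local minima of $x_i(t)$ in a time window, and $n_{ij}$ those shared with $x_j(t)$. The phase distance is $d_{ij}=1-2n_{ij}/(n_i+n_j)$, taken in the limit of a long window. Nodes with $d_{ij}=0$ belong to the same cluster, and $f^1_{clus}$ is the fraction of nodes of layer 1 which are synchronized with some other node of that layer.

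It is convenient to set $y=4x-2\in[-2,2]$, $u=y^2$ and $s=1-\varepsilon$, so that
\begin{equation}
y_i(t+1)=2-su_i(t)-\frac{\varepsilon}{k_i}\sum_jA_{ij}u_j(t-\tau_{ij}).
\label{y}
\end{equation}
In the delayed layers we write $w$ instead of $y$. A node of layer 1 gives its replicas the total weight $a_i=\varepsilon(l-1)/k_i$. Let $q>0$ solve $q+sq^2=2$, put $Q=q^2$, and let $a_c(\varepsilon)$ be the smaller root of
\begin{equation}
(1-a_c)(2-Qa_c)=\gamma_*\equiv3/2^{4/3}=1.19055\ldots
\label{ac}
\end{equation}

\textbf{Theorem 1.} \emph{Fix $l\ge2$, $0.83\le\varepsilon\le1$ and $a>a_c(\varepsilon)$, and let $N$ be large. Take any graph on layer 1 with $a_i\ge a$ for all $i$. There exist a graph for the other layers, and a set $E$ of $O(\sqrt N)$ nodes of layer 1, with the following property. For every partition of layer 1 into $M\le N$ parts, there are delays of size $O(M)$ such that two nodes outside $E$ have $d_{ij}=0$ if and only if they lie in the same part. This holds}

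\emph{(i) for $\varepsilon\ge0.96$, with probability $1-e^{-\Omega(\sqrt N)}$ under random initial conditions;}

\emph{(ii) for $\varepsilon\ge0.83$, whenever $O(\sqrt N)$ designated nodes of the delayed layers start in a specified open set.}

\emph{In both cases the initial state of layer 1 may be arbitrary. All constants depend only on $\varepsilon$, $a$ and $l$.}

The graphs do not depend on the partition, so the delays alone select it. Taking one large part and making all other nodes singletons gives $f^1_{clus}$ any desired value in $[0,1]$, up to $O(N^{-1/2})$. Table~\ref{deg} translates the hypothesis into degrees. In a biplex it covers the 1-d lattice with $k=4$ of Ref.~\onlinecite{SJB} for $\varepsilon\ge0.92$, and every graph of maximum degree five for $\varepsilon\ge0.98$.

\begin{table}[b]
\caption{Threshold of Eq.~(\ref{ac}), and largest intra-layer degree allowed by Theorem 1 with two and three layers.}
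\label{deg}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$\varepsilon$&$Q$&$a_c$&$l=2$&$l=3$\\ \hline
0.83&2.487&0.2033&3&6\\
0.92&3.076&0.1788&4&8\\
0.96&3.465&0.1655&4&9\\
0.98&3.709&0.1580&5&10\\
1&4&0.1499&5&11
\end{tabular}
\end{ruledtabular}
\end{table}

The mechanism has three ingredients. First, a suitable forcing resets layer 1, from any state, to a reference orbit which has two equal consecutive values at one of its minima. Second, a few nodes of a delayed layer organize themselves into clocks. Third, the remaining delayed nodes turn the clock signals into that forcing, and add small pulses which break the tie differently in each cluster.

We start with the reset. Forcing a logistic map along a chosen orbit is an idea due to Jackson and H\"ubler \cite{JH}. Here the forcing is bounded, and it must capture all initial states. We call a \emph{word} a finite sequence of parameters $c$ for the maps $z\mapsto c-z^2$.

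\textbf{Lemma 1.} \emph{Let $1.19\le\gamma<\gamma_*$. There is a word of even length, with letters in $[\gamma,1.55]$, which maps $[-1.7004,1.7004]$ into $[-0.37,0.37]$. Along it, the orbit $z^*$ starting from $1.2$ satisfies $|z^*|<1.243$. Consecutive values of $z^*$ differ by at least $0.09$, except for the tie in one stretch $0.8,\,0.71,\,0.71,\,0.8259$.}

\emph{Proof.} Let $g(r)=\sqrt{\gamma+r}-\sqrt{\gamma-r}$ for $0<r\le\gamma$. Writing $r=\gamma\sin2\vartheta$, we have $g=2\sqrt\gamma\sin\vartheta$ and
\begin{equation}
\frac{r^2}{g(r)}=2\gamma^{3/2}\sin\vartheta\cos^2\vartheta\le\frac{4\gamma^{3/2}}{3\sqrt3}=\Big(\frac{\gamma}{\gamma_*}\Big)^{3/2}.
\label{g}
\end{equation}
Hence $g(r)>r^2$. The sequence $\rho_0=0.8$, $\rho_{j+1}=\sqrt{g(\rho_j)}$ therefore increases and reaches a first value $\rho_K\ge\gamma$. Moreover $\rho_K\le(2\gamma)^{1/4}<1.243$. The word has three parts.

The letters $1.44,\rho_K$ map the initial interval into $[-1.452,1.44]$ and then into $[-\rho_K,\rho_K]$. They take $z^*$ from $1.2$ to $0$ and then to $\rho_K$.

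Next, for $j=K-1,\ldots,0$, we use the letters $\sqrt{\gamma+\rho_j},\,\gamma$. They act as
\[
[-\rho_{j+1},\rho_{j+1}]\to[\sqrt{\gamma-\rho_j},\sqrt{\gamma+\rho_j}]\to[-\rho_j,\rho_j],
\]
and take $z^*$ from $\rho_{j+1}$ to $\sqrt{\gamma-\rho_j}<0.625$ and then to $\rho_j\ge0.8$.

The last six letters are $1.35$, $1.2141$, $1.33$, $1.2$, $1.3$, $1.32$. They map $[-0.8,0.8]$ successively into $[0.71,1.35]$, $[-0.609,0.71]$, $[0.825,1.33]$, $[-0.569,0.52]$, $[0.976,1.3]$ and $[-0.37,0.368]$. Meanwhile $z^*$ takes the values $0.71$, $0.71$, $0.8259$, $0.517\ldots$, $1.031\ldots$, $0.255\ldots$ $\blacksquare$

The second ingredient is a clock. It is built on the period-two orbit which odd delays produce at weak coupling \cite{AJW,SJK}, stretched into a square wave of the kind familiar from delay loops \cite{Ikeda}. Let $H=(\sqrt{17}-1)/2$, so that $H^2+H=4$, and put
\[
\kappa=1-2/H^2=0.1798059\ldots,\qquad\sigma=\max(s,0.04).
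\]
A \emph{clock} of half-period $T$ is a set of nodes, each of which obeys
\begin{align}
w(t+1)={}&2-\sigma[\bar u(t)+\bar u(t-T)]-(\kappa-\sigma)\bar u(t+1-2T)\nonumber\\
&-(1-\kappa-\sigma)\bar u(t+1-T)+\xi(t),
\label{clock}
\end{align}
with an arbitrary error $|\xi|\le\delta$. Each $\bar u$ is an average over a class of neighbors in the clock, and the first one includes the node itself with relative weight $s/\sigma$. We assume that each nonempty class of neighbors has $\Omega(\sqrt N)$ members. Let $S_T(t)$ be the $2T$-periodic signal equal to $0$ for $1\le t\le T$ and to $H^2$ for $T<t\le2T$.

\textbf{Lemma 2.} \emph{For small $\delta$, every node of a clock eventually satisfies $|u(t)-S_T(t)|=O(\delta)$, uniformly in $T$. For $\varepsilon\ge0.83$ this holds on an open set of initial conditions. For $\varepsilon\ge0.96$ and $T=O(N)$, it holds with probability $1-e^{-\Omega(\sqrt N)}$ under random initial conditions.}

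\emph{Proof.} We use a sup-norm estimate, as is customary for delay-independent stability \cite{BW}. Say that $u(t)$ is in the box $B_v$ if $u\le v$ when $S_T(t)=0$, and $-3.9v\le u-H^2\le2.3v$ when $S_T(t)=H^2$. Suppose that all values at the last $2T$ times are in $B_v$, with $v\le0.096$.

Exactly one of $S_T(t)$ and $S_T(t-T)$ vanishes. Thus, if $S_T(t+1)=H^2$, Eq.~(\ref{clock}) gives weight $\kappa$ to high values and $1-\kappa$ to low ones. If $S_T(t+1)=0$, the weights are exchanged. Since $2-\kappa H^2=H$ and $2-(1-\kappa)H^2=0$, we obtain, respectively,
\[
-1.234v\le w-H-\xi\le0.702v,\qquad|w-\xi|\le3.2v.
\]
Squaring shows that the new value is in $B_{0.99v+O(\delta)}$. Iteration proves the claim for all initial conditions in $B_{0.096}$.

It remains to show that random initial conditions enter $B_{0.096}$ when $s\le0.04=\sigma$. For $t\le0$, $u$ has mean $4/3$ and variance $64/45$. By Hoeffding's inequality \cite{Hoeffding}, an average of $m$ independent variables in $[0,4]$ deviates from its mean by more than $\delta$ with probability at most $2e^{-m\delta^2/8}$. Only polynomially many class averages are involved. So, with the stated probability, all those taken at times $t\le0$ are within $\delta$ of $4/3$, and
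\[
w_i(1)=\tfrac23-s\big(u_i(0)-\tfrac43\big)+O(\delta).
\]
This gives $u_i(1)\in[0.313,0.519]$. By the same inequality, the class averages of $u(1)$ equal $\frac49+\frac{64}{45}s^2+O(\delta)$. For $1\le t<T$ we have $w(t+1)=0.72-0.04\,\bar u(t)+O(\delta)$, and hence $u\in[0.488,0.501]$.

Call the times $(h-1)T<t\le hT$ generation $h$. We have found that the values of generation 1 lie in $J_1=[0.444,0.501]$, with the sole exception of a node's own value at $t=1$. Put $J_0=\{4/3\}$. In generation $h\ge2$, up to $O(\delta)$,
\begin{equation}
w\in2-(0.96-\kappa)J_{h-1}-(\kappa-0.04)J_{h-2}-0.04\,\Sigma_h,
\label{rec}
\end{equation}
where $\Sigma_h$ encloses $\bar u(t)+\bar u(t-T)$. This sum lies in $J_{h-1}+J_{h-2}$ at the first step of the generation, and in $J_h+J_{h-1}$ afterwards. At the first step of generation 2 we use $[0.313,0.519]+4/3$ instead, to cover the exception above. Each row of Table~\ref{tab} now follows by induction on $t$ from Eq.~(\ref{rec}). The strict outward rounding absorbs the $O(\delta)$ terms. Generations 7 and 8 lie in $B_{0.096}$, whose high interval contains $[2.065,2.659]$. $\blacksquare$

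\begin{table}[t]
\caption{Enclosures for the start-up of a clock.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccc}
$h$&$\Sigma_h$&$w$&$J_h\ni u$\\ \hline
2&$[1.646,2.465]$&$[1.32411,1.40135]$&$[1.753,1.964]$\\
3&$[1.842,2.465]$&$[0.29905,0.49657]$&$[0.089,0.247]$\\
4&$[1.842,2.846]$&$[1.41887,1.61181]$&$[2.013,2.599]$\\
5&$[2.013,2.846]$&$[-0.17610,0.33651]$&$[0,0.114]$\\
6&$[2.013,2.798]$&$[1.43578,1.63806]$&$[2.061,2.684]$\\
7&$[2.061,2.798]$&$[-0.22190,0.30959]$&$[0,0.096]$\\
8&$[2.061,2.780]$&$[1.43866,1.62943]$&$[2.069,2.656]$
\end{tabular}
\end{ruledtabular}
\end{table}

The phase of $S_T$ is not random. All clocks therefore share the same origin of time, even if they belong to different layers.

The third ingredient converts square waves into other waveforms. A \emph{relay} obeys
\begin{equation}
w(t+1)=2-sw(t)^2-\varepsilon I(t),
\label{relay}
\end{equation}
where the input $I$ is a convex combination of delayed outputs $u$ of clocks and of earlier relays. Two solutions satisfy
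\begin{equation}
|\Delta w(t+1)|\le\lambda|\Delta w(t)|+|\Delta I(t)|,\qquad\lambda=0.68\ge4s.
\label{contr}
\end{equation}
A relay thus forgets its initial state, and it has a unique periodic response to a periodic input. Let $L$ be a power of two. Let $\mathcal C\subset\mathbb R^L$ be the set of $L$-periodic inputs obtainable, through finitely many relays, from $S_1,S_2,S_4,\ldots,S_{L/2}$. It is convex and invariant under time shifts.

\textbf{Lemma 3.} \emph{For $\varepsilon\ge0.83$, $\mathcal C$ contains the cube $(0,Q)^L$.}

\emph{Proof.} The Fourier coefficients of $S_T$ are nonzero at all odd multiples of $\pi/T$. For $T=1,2,\ldots,L/2$, these exhaust the nonzero frequencies of period $L$. Hence $\mathcal C$ contains a neighborhood of the constant $H^2/2>1$ within the signals of that mean. A relay fed with this constant returns a constant below 1. By convexity, the constant 1 is an interior point of $\mathcal C$.

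Suppose that $(\alpha,\beta)^L\subset\mathcal C$, with $0\le\alpha<1<\beta$. Define $0\le p<1<r$ by
\[
r+sr^2=2-\varepsilon\alpha,\qquad p+sp^2=\max(2-\varepsilon\beta,0).
\]
Every $w\in(p,r)^L$ solves Eq.~(\ref{relay}) for some $I\in(\alpha,\beta)^L$. So $(p^2,r^2)^L\subset\mathcal C$. The map $(\alpha,\beta)\mapsto(p^2,r^2)$ is continuous and preserves inclusion. It enlarges small intervals centered at 1, by the factor $2\varepsilon/(1+2s)>1$ to first order. Its iterates therefore increase to a fixed interval $(p^2,r^2)$.

If $p>0$ in this limit, the difference and the sum of the two equations give $p+r=1/(1-2s)<H$ and $p+r+p^2+r^2=4$. Then $2pr=(p+r)^2+(p+r)-4<0$, which is absurd. Hence $p=0$ and $r=q$. $\blacksquare$

\emph{Proof of Theorem 1.} We first fix the forcing. Since $0.1498<a_c<0.205$, we may assume $a\le0.205$. Choose $\gamma\in[1.19,\gamma_*)$ larger than $(1-a)(2-Qa)$. Below, $C$ and the $O(\cdot)$ terms in the dynamical estimates depend only on $\varepsilon$ and $a$.

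A \emph{round} begins with a \emph{head}, which is the word of Lemma 1 with the letter $1.2141$ raised by a small $b>0$. The tied values become $0.71$ and $0.71+b$, and we denote their times by $t_1$ and $t_2=t_1+1$. The head is followed by $n$ copies of the pair $1.2,\,1.44$, which acts as $z\mapsto2.4z^2-z^4$. A last letter, $1.2+z^{*2}$, returns $z^*$ to $1.2$. We alternate rounds with $n$ and $n+1$ pairs. This defines sequences $c(t)$ and $z^*(t)$ of a common period $L$, which is a power of two for infinitely many $n$.

Define $U$ by $c=(1-a)(2-aU)$, and put $y^*=z^*/(1-a)$. The target signal for the replicas of node $i$ is
\begin{equation}
u_i^*(t)=\frac{aU(t)+(a_i-a)\,y^*(t)^2}{a_i}.
\label{target}
\end{equation}
We have $(1-a)(2-Qa)<\gamma\le c\le1.55<2(1-a)$ and $y^{*2}<2.45<Q$. So $u_i^*$ stays in a compact subset of $(0,Q)$ which is independent of $i$, $n$ and $b$.

Let $z_i=(1-a)y_i$, and let $\hat u_i$ be the mean of $u$ over the replicas of $i$. Equation~(\ref{y}) becomes
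\begin{equation}
z_i(t+1)=c(t)-\langle z(t)^2\rangle_i-(1-a)a_i[\hat u_i(t)-u_i^*(t)].
\label{z}
\end{equation}
Here $\langle z^2\rangle_i$ is a convex combination of $z^2$ over node $i$, its neighbors in layer 1, and the reference $z^*$, which has weight $(a_i-a)/(1-a)$. If all these values lie in an interval, then $z_i(t+1)$ lies in its image under $z\mapsto c(t)-z^2$, up to the last term. This is why the topology of layer 1 does not matter.

We next produce the forcing. A relay follows $w_i^*=\sqrt{u_i^*}$ if its input is
\[
I_i^*(t)=[2-w_i^*(t+1)-sw_i^*(t)^2]/\varepsilon .
\]
These values lie in a fixed compact subset of $(0,2/\varepsilon)\subset(0,Q)$. For small $\eta>0$, Lemma 3 thus gives $I_i^*=(1-2\eta)\tilde I_i+\eta H^2$ with $\tilde I_i\in\mathcal C$. The signal $\tilde I_i$ depends only on the degree of $i$, so finitely many relays suffice. We add one more clock $S=S_T$, with $T=ML$, and give the replicas of $i$ the input
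\begin{align}
I_i(t)&=(1-2\eta)\tilde I_i(t)+\eta[S(t-\theta_i)+S(t-\theta_i-T-1)]\nonumber\\
&=I_i^*(t)+\eta[S(t-\theta_i)-S(t-\theta_i-1)].
\label{pulse}
\end{align}
The last term consists of isolated pulses $\pm\eta H^2$, one of each sign per period $2T$. If $i$ is in the $m$-th part, $0\le m<M$, we take $\theta_i=\theta_0+mL$. We choose $\theta_0\in[0,L)$ so that all pulses fall at the time $t_2-2$ of a round with $n$ pairs. Different parts then receive their negative pulses in different rounds.

We now realize this circuit by an undirected graph, using the same graph and delays in all layers but the first. Each clock and each intermediate relay is represented by $\nu\simeq\Lambda\sqrt N$ \emph{service nodes}, with $\nu$ odd. Every other node is a terminal relay with input (\ref{pulse}).

The nodes of a clock form a complete graph on $\mathbb Z_\nu$. The delay depends on the circular distance, in the proportions required by Eq.~(\ref{clock}). Clocks have depth 0, and the depth of a relay is one more than the largest depth of its sources. A service node of depth $j\ge1$ has $\lfloor\chi^j\nu\rfloor$ links to its sources, and a terminal node has $D$. These links are divided in the required proportions, carry the required delays, and are spread evenly over the nodes of each source.

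Each link also acts backwards. If there are $G$ clocks and intermediate relays, a service node of depth $j$ has at most
\[
G(\chi^{j+1}\nu+1)+ND/\nu+l
\]
unwanted links, replicas included. A terminal node has $l-1$. Choose $D$ large, then $\chi$ small, then $\Lambda$ large. The unwanted links and the rounding of proportions then have an arbitrarily small total weight. Since $0\le u\le4$, they add only an arbitrarily small error to Eqs.~(\ref{clock}) and (\ref{relay}), whatever the rest of the network does. The partition enters only through $T$ and $\theta_i$, and all delays are $O(ML)$.

By Lemma 2 and Eq.~(\ref{contr}), for any prescribed $\delta>0$ we can thus ensure that, after a transient, all nodes with terminal replicas satisfy
\begin{equation}
|\hat u_i(t)-u_i^*(t)|\le\delta+C\eta\lambda^{j},
\label{err}
\end{equation}
where $j\ge1$ is the time elapsed since the last pulse. This is the only place where initial conditions matter, and only those of the clocks do.

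Let $E$ be the set of nodes of layer 1 within distance $R=L+1$ of a replica of a service node. Degrees are bounded, so $|E|=O(\sqrt N)$. Fix a node outside $E$ and two consecutive rounds. Influence travels one link per step, so Eq.~(\ref{err}) holds for every node which can affect it during these rounds. All bounds below refer to this shrinking neighborhood. We take $b=O(\eta)$, and $\eta,\delta$ small.

At the start of the first round we know only that $|z_i|\le2(1-a)<1.7004$. The head has a fixed length, so the errors widen the intervals of Lemma 1 by at most $C(\eta+\delta)$. Thus $|z_i|,|z^*|\le0.4$ at its end. Let $r_j$ be the largest of these moduli after $j$ pairs. Equations (\ref{z}) and (\ref{err}) give
\[
r_{j+1}\le2.4r_j^2+C(\delta+\eta\lambda^{2j}).
\]
It follows that $r_j\le0.4$ for all $j$, that $2.4r_j^2\le0.96r_j$, and hence that
\[
r_n\le Ce,\qquad e\equiv0.96^n+\delta .
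\]

The second round therefore starts with $|z_i-z^*|\le Ce$. The forcing error is $O(e)$ up to and including the time $t_2-2$, so a bound $O(e)$ persists up to $t_1$. In the rest of the head, $|z_i-z^*|\le C(e+\eta)$. For small $\eta$ and $e$, every comparison between consecutive values in the head is then the same for $z_i$ as for $z^*$, except possibly at the tie. After the head, the values alternate between $|z|\le0.4$ and $z\ge1$, as those of $z^*$ do.

It remains to examine the tie. A pulse $\mp\eta H^2$ at $t_2-2$ changes $w$ at $t_1$ by $\pm\varepsilon\eta H^2$. Since $w_i^*$ is bounded away from zero, Eq.~(\ref{z}) gives
\begin{equation}
z_i(t_2)-z_i(t_1)=b+P_i+O(e).
\label{tie}
\end{equation}
Here $P_i=0$ if node $i$ receives no pulse. Otherwise $P_i$ has the sign of the pulse, and $C_1\eta\le|P_i|\le C_2\eta$ with constants $C_1,C_2>0$. The pulses of its neighbors have not yet reached node $i$.

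We fix $\eta$, set $b=C_1\eta/2$, and then choose $n$ and $\delta$ so that the last term of Eq.~(\ref{tie}) is smaller than $b/2$ in modulus. The minimum then falls at $t_2$ if node $i$ receives a negative pulse, and at $t_1$ otherwise. All its other minima are those of $z^*$. This applies to every round after the transient. Outside $E$, nodes of the same part thus have identical times of minima, while nodes of different parts disagree in every period $2ML$. $\blacksquare$

We can now return to the parity effect of Ref.~\onlinecite{SJB}. It can be produced with full contrast, for arbitrarily long delays, and with either sign.

\textbf{Theorem 2.} \emph{In the setting of Theorem 1, one can choose the graph, a set of links carrying a common delay $\tau$, and fixed values for all other delays, such that $f^1_{clus}=1-O(N^{-1/2})$ for every odd $\tau$ and $f^1_{clus}=O(N^{-1/2})$ for every even $\tau$. The two parities can also be exchanged.}

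\emph{Proof.} The distinguished links read the clock $S_1$. Every signal now becomes a pair of waveforms, one for each parity of $\tau$. We claim that Lemma 3 holds for pairs, that is, in $\mathbb R^{2L}$. Its second step is unchanged, so it is enough to show that the constant pair $(1,1)$ is an interior point. All pairs of equal waveforms near it are already available.

For $I$ near 1 and small $\omega$, a relay can be given the input $I(t)+\omega(-1)^{t+\tau}$. The opposite sign of $\omega$ is obtained by shifting $I$ and shifting the output back. Let $u^\pm$ be the responses to $I\pm\omega(-1)^t$, so that both $(u^+,u^-)$ and $(u^-,u^+)$ are available. To first order $u^+-u^-=2\omega F$, where $F=2wv$, $w$ is the response to $I$, and $v$ is the periodic solution of
\[
v(t+1)=-sF(t)-\varepsilon(-1)^t .
\]
For $w\equiv1$ we find $v=\varepsilon(-1)^t/(1-2s)$, which never vanishes. Any nearby $F$ determines $v$, then $w=F/(2v)$, and then $I$. So $F$ ranges over an open set, and the differences $u^+-u^-$ span $\mathbb R^L$. Mixing these pairs with pairs of equal waveforms proves the claim.

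We may therefore let $b$ depend on the parity of $\tau$. Take the partition into singletons. For one parity keep $b=C_1\eta/2$, so that no two nodes outside $E$ are synchronized. For the other take $b=2C_2\eta$. By Eq.~(\ref{tie}) no pulse then moves a minimum, and all nodes outside $E$ form one cluster. $\blacksquare$

A natural question is whether a cleverer word could reset denser layers. At $\varepsilon=1$ the threshold of Eq.~(\ref{ac}) is in fact exact for signals common to all nodes.

\textbf{Theorem 3.} \emph{Let a regular layer with replica weight $a\le a_c(1)=0.14988\ldots$ be driven by any prescribed signal $u(t)\in[0,4]$, the same for all its nodes. At every time, the states reached from synchronous initial conditions fill an interval of length at least $2^{1/6}$ in $z=(1-a)y$. In a biplex, no such signal can reset a regular layer of degree six or more, at any $\varepsilon$.}

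\emph{Proof.} Synchronous states obey $z\mapsto c(t)-z^2$, with $c(t)\ge(1-a)(2-4a)\ge\gamma_*$. For $\gamma=\gamma_*$, Eq.~(\ref{g}) is an equality at $r=2^{1/6}$. Hence $\sqrt{c+r}-\sqrt{c-r}\le r^2$ for all $c\ge\gamma_*$. Consider intervals of three types, all of length at least $r$:

(a) those containing $0$ and a point of modulus $r$;

(b) those of the form $[c-r^2,c]$ with $c\ge\gamma_*$;

(c) those of length at least $r^4$ which avoid $0$.

The initial interval is of type (a). We show that the image of each type, under any letter $c'\ge\gamma_*$, contains an interval of one of the three types. The image of (a) contains (b). The image of (c) has length at least $r^8>2r$, so it is of type (a) or (c).

An interval (b) with $c\le r^2$ is of type (a). If $c>r^2$, its image $[c'-c^2,\,c'-(c-r^2)^2]$ is longer than $r^4$. Either its left end is at most $-r$, or
\[
0<c-r^2<\sqrt{c'+r}-r^2\le\sqrt{c'-r},
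\]
in which case its right end exceeds $r$. The image is therefore of type (a) or (c). Finally, degree six or more in a biplex means $a\le1/7<a_c(1)$. $\blacksquare$

Theorem 3 does not exclude signals which differ from node to node, or which react to the state of layer 1.

The degree restriction is lifted by adding layers, since Theorem 1 allows degrees up to $\Delta=(l-1)(\varepsilon/a-1)$. Unbounded degrees can be treated too. The proof is local, so it suffices to add to $E$ the nodes within distance $R$ of a node of degree above $\Delta$, and $R$ does not depend on $l$. Suppose that the degrees are uniformly integrable, as they are with high probability for Erd\H os--R\'enyi graphs of fixed mean degree and for Barab\'asi--Albert graphs \cite{BRST}. A set containing a small fraction of the nodes then has a small fraction of them as neighbors. Applying this $R$ times shows that all but an arbitrarily small fraction of such a layer can be controlled, with a number of layers independent of $N$. Furthermore, all estimates tolerate small additive errors. Theorems 1 and 2 thus remain true for non-identical maps $\mu_ix(1-x)$, with $\mu_i\le4$ sufficiently close to 4.

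In summary, we have proved that the delays of one layer can determine the whole cluster structure of an un-delayed chaotic layer, apart from a vanishing fraction of its nodes. The result holds for every topology within an explicit degree bound and for every initial state of that layer. It turns the numerically observed enhancement and suppression of CS into exact control of $f^1_{clus}$, and it includes a parity switch between the two extreme values. The price is a designed controlling layer with heterogeneous delays, strong coupling, and constants which we have not optimized. The phase distance between different clusters is of order $1/M$, so that resolving many clusters takes a long observation. We have not proved the parity effect in the particular setting where it was first observed, namely two lattices with one homogeneous delay, and that case remains open.

\begin{thebibliography}{99}
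\bibitem{JA} S. Jalan and R. E. Amritkar, Phys. Rev. Lett. \textbf{90}, 014101 (2003).
\bibitem{AJW} F. M. Atay, J. Jost and A. Wende, Phys. Rev. Lett. \textbf{92}, 144101 (2004).
\bibitem{SJK} A. Singh, S. Jalan and J. Kurths, Phys. Rev. E \textbf{87}, 030902(R) (2013).
\bibitem{JShet} S. Jalan and A. Singh, arXiv:1403.2202 (2014).
\bibitem{reviews} S. Boccaletti \emph{et al.}, Phys. Rep. \textbf{544}, 1 (2014); F. Battiston \emph{et al.}, arXiv:2605.04199 (2026).
\bibitem{JS} S. Jalan and A. Singh, EPL \textbf{113}, 30002 (2016).
\bibitem{SJB} A. Singh, S. Jalan and S. Boccaletti, Chaos \textbf{27}, 043103 (2017); arXiv:1611.04751.
\bibitem{GJ} S. Ghosh and S. Jalan, arXiv:1807.11818 (2018).
\bibitem{Taming} S. Ghosh \emph{et al.}, arXiv:1907.10031 (2019).
\bibitem{Sawicki} J. Sawicki \emph{et al.}, arXiv:1807.11223 (2018).
\bibitem{DellaRossa} F. Della Rossa \emph{et al.}, Nat. Commun. \textbf{11}, 3179 (2020).
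\bibitem{design} R.-M. Memmesheimer and M. Timme, Phys. Rev. Lett. \textbf{97}, 188101 (2006); O. V. Popovych, S. Yanchuk and P. A. Tass, Phys. Rev. Lett. \textbf{107}, 228102 (2011).
\bibitem{JH} E. A. Jackson and A. H\"ubler, Physica D \textbf{44}, 407 (1990).
\bibitem{Ikeda} K. Ikeda and K. Matsumoto, Physica D \textbf{29}, 223 (1987).
\bibitem{BW} L. A. Bunimovich and B. Z. Webb, Nonlinearity \textbf{26}, 2131 (2013).
\bibitem{Hoeffding} W. Hoeffding, J. Am. Stat. Assoc. \textbf{58}, 13 (1963).
\bibitem{BRST} B. Bollob\'as, O. Riordan, J. Spencer and G. Tusn\'ady, Random Struct. Algorithms \textbf{18}, 279 (2001).
\end{thebibliography}

\end{document}
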